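\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Step}{Step}
\numberwithin{equation}{section}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sper}{\operatorname{Sper}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\red}{\mathrm{red}}
\def\cO{\mathcal{O}}
\def\ka{\mathfrak{a}}
\def\kb{\mathfrak{b}}
\def\kd{\mathfrak{d}}
\def\kj{\mathfrak{j}}
\def\km{\mathfrak{m}}
\def\kp{\mathfrak{p}}
\def\kq{\mathfrak{q}}
\def\whA{\widehat{A}}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\R{\mathbb R}

\begin{document}

\title{On the bad loci that completions do not detect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bad locus of a regular function is the set of points in whose local ring it is not a sum of squares. On an affine variety with formally real function field and arbitrary singularities, we show that every closed subset of codimension at least three is the bad locus of a function that is a sum of squares in all completed local rings. This extends a theorem of Benoist, and characterizes the bad loci of positive semidefinite functions on smooth varieties. We also determine in exactly which degrees and numbers of variables a positive semidefinite polynomial can have a nonreal bad point, or a real bad point at which it is a sum of squares of power series.
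\end{abstract}
\maketitle

\section*{Introduction}

By Artin's theorem \cite{Artin}, a positive semidefinite polynomial $f\in\R[x_1,\dots,x_n]$ is a sum of squares of rational functions. A point of $\C^n$ is a \textit{bad point} of $f$ if these rational functions cannot be chosen regular at that point. More generally, the \textit{bad locus} of a regular function $f$ on an affine variety $X$ is the closed subset
$$B(f):=\{x\in X\mid f\textrm{ is not a sum of squares in }\cO_{X,x}\}.$$
If $X$ is smooth and $f$ is positive semidefinite, then $B(f)$ has codimension $\geq 3$, by work of Choi and Lam \cite{CL}, Delzell \cite{Delzell} and Scheiderer \cite[Theorem 4.8]{Schlocal}.

The classical bad points, which go back to Straus (see \cite{Delzell}), are detected by power series expansions at real points. Answering questions of Brumfiel and Scheiderer, Benoist found bad points of another kind. His general result \cite[Theorem 0.4]{Benoist} concerns a \textit{regular} local ring $A$ of a variety, of dimension $\geq 3$ and with formally real fraction field. It provides an element that is not a sum of squares in $A$, although it is one in the completion of $A$ and in its localizations at nonmaximal primes.

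Our main theorem removes the regularity hypothesis, and prescribes the entire bad locus. We call a closed subvariety \textit{real} if it is integral and its function field is formally real.

\begin{thm}[Theorem \ref{main}]
\label{th1}
Let $X$ be an affine variety over a field. Let $Z\subset X$ be a closed subset, each irreducible component of which has codimension $\geq 3$ in some real subvariety of $X$. Then there exists $f\in\cO(X)$ such that:
\begin{enumerate}[(i)]
\item For every point $x\in X$, closed or not, $f$ is a sum of squares in the Henselization of $\cO_{X,x}$, hence in its completion.
\item One has $B(f)=Z$.
\end{enumerate}
\end{thm}

Taking $Z$ irreducible shows that the conclusion of Benoist's theorem holds for any local ring $A$ of a variety that has a prime ideal $\kp$ with $\dim(A/\kp)\geq 3$ and $\Frac(A/\kp)$ formally real. The ring $A$ need not be Cohen--Macaulay, nor even reduced. Some finiteness hypothesis on $A$ is necessary, by \cite[Theorem 0.6]{Benoist}.

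For singular rings, the closest earlier result is due to Fernando, Ruiz and Scheiderer \cite[Theorem 1.1]{FRS}: an excellent ring of real dimension $\geq 3$ contains a positive semidefinite element that is not a sum of squares. That statement gives no control on the completions, and it does not apply to three-dimensional local rings whose residue field is not formally real.

Theorem \ref{th1} also goes beyond \cite{Benoist} when $X$ is smooth, because it controls $f$ at all points of $X$, including the special points of $Z$. It shows that the codimension bound is the only constraint on bad loci.

\begin{thm}
\label{th2}
Let $X$ be a smooth integral affine variety with formally real function field. For a closed subset $Z\subset X$, the following are equivalent:
\begin{enumerate}[(i)]
\item $Z$ is the bad locus of a positive semidefinite function.
\item $Z$ is the bad locus of a function that is a sum of squares in all the completed local rings of $X$.
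\item All the irreducible components of $Z$ have codimension $\geq 3$.
\end{enumerate}
\end{thm}

\begin{proof}
A function as in (ii) is a sum of squares in all residue fields, so (ii) implies (i). That (i) implies (iii) is \cite[Theorem 4.8]{Schlocal}, and (iii) implies (ii) by Theorem \ref{th1}.
\end{proof}

For instance, every algebraic subset of $\C^n$ of codimension $\geq 3$ that is stable under conjugation is the set of bad points of a positive semidefinite polynomial.

\vspace{1em}

We next ask in which degrees these phenomena occur. Bad points do not exist if $n\leq 2$, if the degree $d$ is at most $2$, or if $(n,d)=(3,4)$ \cite[Theorem 0.1]{Benoist}. Brumfiel's question \cite[p.\,62]{Delzell} was whether real bad points can be detected in the ring of formal power series. Benoist's counterexample in three variables is not explicit, and the one he gives in four variables has degree $8$ \cite[Theorems 0.3 and 3.15]{Benoist}. We settle the question for every pair $(n,d)$.

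\begin{thm}[Theorems \ref{quartic} and \ref{formalex}]
\label{th3}
Let $d$ be even. There exists a positive semidefinite polynomial of degree $d$ in $n$ variables that has a bad point at the origin and is a sum of squares in $\R[[x_1,\dots,x_n]]$ if and only if
$$n\geq 3\textrm{ and }d\geq 6,\qquad\textrm{or}\qquad n\geq 5\textrm{ and }d\geq 4.$$
\end{thm}

An example of least degree in three variables is
$$(x^2+y^2+z^2-x^3)^2+(x^2-1)y^2z^2.$$
The pair $(4,4)$ is the only one for which real bad points exist and are all detected formally. This exception disappears for nonreal bad points.

\begin{thm}[Theorem \ref{nonrealex}]
\label{th4}
Let $d$ be even. There exists a positive semidefinite polynomial of degree $d$ in $n$ variables that has bad points, none of which is real, if and only if $n\geq 3$, $d\geq 4$ and $(n,d)\neq(3,4)$.
\end{thm}

In three variables, this lowers the degree $10$ of \cite[Theorem 3.6]{Benoist} to the optimal value $6$.

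\vspace{1em}

On a singular variety, bad loci may have codimension $2$. Our last result deals with them in the normal case.

\begin{thm}[Theorems \ref{hide} and \ref{factorial}]
\label{th5}
Let $X$ be a normal integral affine variety with formally real function field.
\begin{enumerate}[(i)]
\item The bad locus of any positive semidefinite function on $X$ is also the bad locus of a function that is a sum of squares in all the completed local rings.
\item Let $A$ be a local ring of $X$ whose residue field is not formally real. Every positive semidefinite element of $A$ is a sum of squares if and only if $A$ is factorial of dimension $\leq 2$.
\end{enumerate}
\end{thm}

We do not classify the surface singularities with formally real residue field at which bad points occur (see \cite{Fernando} for the Henselian case), and we do not treat nonnormal points of codimension $\leq 2$.

\vspace{1em}

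The proof of Theorem \ref{th1} starts from Benoist's idea: if $f=\sum_i f_i^2$ vanishes on a union $\Gamma$ of real subvarieties, then so do the $f_i$, and $f$ lies in the square of the ideal of~$\Gamma$, which may be smaller than its symbolic square. Benoist pulls back a fixed example by a flat morphism, and this is where regularity enters. We work directly on $X$, imitating the classical fact that $xyz$ lies in the symbolic square of the ideal of the three coordinate axes but not in its square. Our $\Gamma$ has three branches along $Z$, which all have a very high order of contact $m$ with a fixed nonreal arc. Along this arc, the function $f$ vanishes to order about $3m$, whereas a sum of squares that is zero on $\Gamma$ vanishes to order at least about $4m$. The singularities of $X$ only contribute errors that are independent of $m$.

\subsection*{Notation}
All rings are commutative $\Q$-algebras, and $k$ is a field of characteristic~$0$. This is no restriction in Theorem \ref{th1}, as the base field is formally real if $Z\neq\varnothing$. An affine variety over $k$ is the spectrum of a finitely generated $k$-algebra. We write $V(\ka)$ for the closed subscheme defined by an ideal $\ka$, and $\whA$ and $A^{\mathrm h}$ for the completion and the Henselization of a local ring $A$.

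We write $a\succeq b$ if $a-b$ is a sum of squares. Such inequalities may be added, and multiplied by sums of squares. If a unit is a sum of squares, so is its inverse.

\section{Generalities on sums of squares in local rings}
\label{sec1}

We refer to \cite{BCR} for the real spectrum $\Sper(A)$ of a ring $A$, whose points are the orderings of the residue fields of $A$. An element of $A$ is \textit{positive semidefinite} if it is nonnegative on $\Sper(A)$, and \textit{totally positive} if it is positive there. The next three results are known.

\begin{thm}[{Positivstellensatz, \cite[\S 4.4]{BCR}}]
\label{pss}
Let $f,g\in A$. If $f>0$ at all the points of $\Sper(A)$ where $g\neq 0$, then $sf\succeq g^{2m}$ for some $s\succeq 0$ and some $m\geq 0$. If $A=\R[x_1,\dots,x_n]$, it suffices to check the hypothesis on $\R^n$.
\end{thm}

\begin{lem}[{\cite[Lemma 0.1]{Schregular}}]
\label{dense}
The orderings of the fraction field of a regular domain are dense in its real spectrum.
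\end{lem}

\begin{thm}[{Scheiderer, \cite[Corollaries 2.3 and 2.4, Theorem 4.8]{Schlocal}}]
\label{sch}
A positive semidefinite element $f$ of a local ring $A$ is a sum of squares in each of these cases:
\begin{enumerate}[(a)]
\item $f$ is totally positive;
\item $f$ is a sum of squares in $A/\langle f^2\rangle$;
\item $A$ is regular of dimension $\leq 2$.
\end{enumerate}
\end{thm}

Since $gg'+g^2+g'^2\succeq 0$, every ideal $J$ has the following property:
\begin{equation}
\label{dom}
\textrm{if }e\in J^2,\textrm{ then }e+G\succeq 0\textrm{ for some sum }G\textrm{ of squares of elements of }J.
\end{equation}
For $f\in A$, we define
$$\kj(f):=\{g\in A\mid sf\succeq g^2\textrm{ for some }s\succeq 0\}.$$
This is an ideal because $2g^2+2g'^2\succeq (g+g')^2$. Clearing denominators shows that its formation commutes with localization. The following lemma is a variation on Scheiderer's arguments in \cite[\S 2]{Schlocal}.

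\begin{lem}
\label{modj}
Let $A$ be a local ring. If $f\in A$ is a sum of squares in $A/\kj(f)^2$, then it is a sum of squares in $A$.
\end{lem}

\begin{proof}
One has $f\succeq e$ for some $e\in\kj(f)^2$. Choose $G$ as in (\ref{dom}) with $J=\kj(f)$, and then $s\succeq 0$ with $sf\succeq G$. Both $sf$ and $(1+s)f$ are sums of squares, and one of $s$ and $1+s$ is a unit.
\end{proof}

We deduce a condition under which a formal representation as a sum of squares yields an algebraic one.

\begin{prop}
\label{test}
Let $(A,\km)$ be a Noetherian local ring and let $f\in A$. Assume that $f=\sum_i\hat f_i^2$ in $\whA$, and that the $\hat f_i$ belong to $\kj(f)(\whA)_{\kq}$ for all nonmaximal prime ideals $\kq\subset\whA$. Then $f$ is a sum of squares in $A$.
\end{prop}

\begin{proof}
The hypothesis means that $\km^N\hat f_i\subset\kj(f)\whA$ for some $N$. Set $K:=(\kj(f):\km^N)$. By flatness, $\hat f_i\in K\whA$. We may thus choose $f_i\in K$ with $\hat f_i-f_i\in\km^{2N}K\whA$. Then $f-\sum_if_i^2$ belongs to $\km^{2N}K^2\whA\cap A=\km^{2N}K^2\subset\kj(f)^2$, and Lemma \ref{modj} applies.
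\end{proof}

\section{Prescribing the bad locus}
\label{sec2}

This section is devoted to Theorem \ref{th1}. We produce real subvarieties in \S\ref{parbertini}, and we give a way to construct Henselian sums of squares in \S\ref{parglue}. The obstruction is built in \S\ref{parobs}, and the pieces are assembled in \S\ref{parmain}. We fix an affine variety $X=\Spec(R)$ over $k$.

\subsection{Real hypersurface sections}
\label{parbertini}

As in the proof of \cite[Theorem 3.13]{Benoist}, we force a subvariety to be real by making it irreducible and by imposing a regular point with formally real residue field.

\begin{lem}
\label{bertini}
Let $\ka\subset R$ be an ideal, let $u_0\in R$, and let $\Pi$ be a finite set of points of $X\setminus V(\ka)$. Let $T_1,\dots,T_r\subset X$ be real subvarieties of dimension $\geq 2$ that are not contained in $V(\ka)$. There exists $u\in u_0+\ka$, vanishing at no point of $\Pi$, such that each scheme $(T_i\cap V(u))\setminus V(\ka)$ is irreducible and generically reduced of dimension $\dim(T_i)-1$, with formally real function field.
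\end{lem}

\begin{proof}
By the Artin--Lang theorem \cite[Theorem 4.1.2]{BCR}, applied over a suitable real closure of $k$, the closed points with formally real residue field are dense in $T_i$. Choose distinct such points $p_i\in T_i$, regular on $T_i$ and not in $V(\ka)\cup\Pi$, and let $\km_i\subset R$ be their ideals. By the Chinese remainder theorem, we may add an element of $\ka$ to $u_0$ so that $u_0$ is part of a regular system of parameters of $\cO_{T_i,p_i}$ for all $i$. This remains true of every element of $u_0+\ka'$, where $\ka':=\ka\km_1^2\cdots\km_r^2$.

Let $W\subset\ka'$ be the $k$-vector space spanned by the products $ax$, where $a$ runs over a finite set of generators of $\ka'$, and $x$ over a finite set of generators of the $k$-algebra $R$ that contains $1$. The linear system $ku_0+W$ embeds $X\setminus V(\ka')$ in a projective space. Take $u\in u_0+W$ general. Then $u$ vanishes at no point of $\Pi$. By Bertini's theorem \cite[\S 6]{Jouanolou}, it cuts an irreducible hypersurface on each geometric irreducible component of $T_i\setminus V(\ka')$. The Galois group of $k$ permutes these components transitively, so $(T_i\cap V(u))\setminus V(\ka')$ is irreducible.

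As $T_i\cap V(u)$ has pure dimension $\dim(T_i)-1\geq 1$, putting back the points $p_j$ preserves irreducibility. The resulting scheme is regular at $p_i$. It is therefore generically reduced, and its function field is formally real by Lemma \ref{dense}.
\end{proof}

If moreover $T_i\cap V(\ka)$ has codimension $\geq 2$ in $T_i$, it contains no component of $T_i\cap V(u)$. In this case, $(T_i\cap V(u))_{\red}$ is itself a real subvariety.

\subsection{Sums of squares in the Henselizations}
\label{parglue}

\begin{lem}
\label{glue}
Let $I=\langle z_1,\dots,z_r\rangle$ and $J$ be ideals of $R$, and set $\rho:=\sum_lz_l^2$. Let $F\in\rho^4+I^9$ be such that $I^NF\subset J^2$ for some $N\geq 1$. Then some $f\in F+J^2$ is a sum of squares in $R_{\kp}^{\mathrm h}$ for all primes $\kp\supset I$, and in $R_{\kp}$ for all other primes $\kp$.
\end{lem}

\begin{proof}
Let $y$ be the column vector of the $r^4$ products $z_{l_1}z_{l_2}z_{l_3}z_{l_4}$. Denoting by $|\cdot|^2$ the sum of the squares of the entries of a vector or a matrix, we have $|y|^2=\rho^4$, and $F=|y|^2+{}^ty\,Ey$ for some matrix $E$ with entries in $I$. Set $\eta:=\rho+|E|^2\in I$. Lagrange's identity gives $|E|^2|y|^2\succeq |Ey|^2$, so that
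\begin{equation}
\label{near}
2F=|y|^2+|y+Ey|^2-|Ey|^2\succeq(1-\eta)\rho^4.
\end{equation}

Set $\theta:=\eta^N$. As $\theta F\in J^2$, property (\ref{dom}) yields $G\in J^2$ with $G\succeq 0$ and $\theta F+G\succeq 0$. Multiplying (\ref{near}) by $1+\eta+\dots+\eta^{N-1}$ gives the first of the two inequalities
$$s_1(F+G)\succeq(1-\theta)\rho^4\qquad\textrm{and}\qquad\theta(F+G)\succeq(\theta-1)G,$$
where $s_1:=2(1+\eta+\dots+\eta^{N-1})$. Multiply the first by $G$, the second by $\rho^4$, and add. We get $s(F+G)\succeq 0$, where $s:=s_1G+\theta\rho^4\succeq\rho^{N+4}$.

Let $(g_j)$ be a finite set of generators of $J$, and define $f:=F+G+\sum_jg_j^2$. If $\kp\supset I$, then $1-\eta$ is a square in $R^{\mathrm h}_{\kp}$, and (\ref{near}) shows that $f$ is a sum of squares in this ring. Suppose that $\kp\not\supset I$. Since $sf\succeq\rho^{N+4}\sum_jg_j^2$, all the $z_l^{N+4}g_j$ belong to $\kj(f)$. Hence $JR_{\kp}\subset\kj(f)R_{\kp}$. As $f\in J^2R_{\kp}$, Lemma \ref{modj} shows that $f$ is a sum of squares in $R_{\kp}$.
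\end{proof}

\subsection{An obstruction along an arc}
\label{parobs}

\begin{prop}
\label{obs}
Let $Z\subset X$ be an integral closed subvariety that has codimension $\geq 3$ in some real subvariety of $X$. Let $I=\langle z_1,\dots,z_r\rangle$ be its ideal, set $\rho:=\sum_lz_l^2$, and let $\Pi$ be a finite set of points of $X\setminus Z$. There exist $F\in R$ and an ideal $J\subset R$ such that:
\begin{enumerate}[(i)]
\item One has $F\in\rho^4+I^9$, and $I^NF\subset J^2$ for some $N\geq 1$.
\item Some element of $J$ vanishes at no point of $\Pi$.
\item No element of $F+J^2$ is a sum of squares in the local ring $R_I$.
\end{enumerate}
\end{prop}

\begin{proof}
In this proof, Lemma \ref{bertini} is always applied with $u_0\in I$, with $\ka$ a power of~$I$, and to subvarieties in which $Z$ has codimension $\geq 2$. The hypersurfaces that it produces are therefore irreducible and contain $Z$, and their reductions are real.

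\begin{Step}
Construction of an arc.
\end{Step}

Repeated use of Lemma \ref{bertini} gives a real subvariety $T\supset Z$ with $\dim(T)=\dim(Z)+3$. It then gives $v_1\in\rho+I^3$ such that $S:=T\cap V(v_1)$ is generically reduced and $S_{\red}$ is real. Apply it once more, to $S_{\red}$, to get $v_2\in I^3$ that is nonzero at those generic points of the singular locus of $S$ that do not lie in $Z$. The integral variety $C:=(S\cap V(v_2))_{\red}$ contains $Z$ as a divisor. It is not contained in the singular locus of $S$, as it would otherwise be a component of this locus. Since $S_{\red}\cap V(v_2)$ is generically reduced, the local ring $O$ of $T$ at the generic point of $C$ is regular, with regular system of parameters $(v_1,v_2)$.

Complete the normalization of $C$ at a point above the generic point of $Z$. This yields a field $\kappa$ and a morphism $\gamma:O\to k(C)\to\kappa((t))$. We use the same letters for elements of $R$ and for their images in $O$, and we let $\nu(h)$ be the $t$-adic valuation of $\gamma(h)$. For $h\in R$, one has $\nu(h)\geq 0$, with equality if and only if $h\notin I$.

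\begin{Step}
Taylor expansions transverse to the arc.
\end{Step}

As $k$ has characteristic $0$, one can extend $(dv_1,dv_2)$ to a basis of $\Omega_{O/k}$ consisting of exact forms. The first two vectors of the dual basis are commuting derivations $\partial_1,\partial_2$ of $O$ such that $(\partial_iv_j)$ is the identity matrix. Choose $\delta\in\cO(T)$, nonzero on $C$, such that $\delta\partial_1$ and $\delta\partial_2$ preserve $\cO(T)$. Then $\partial_i$ sends $\delta^{-2j}\cO(T)$ to $\delta^{-2j-2}\cO(T)$ for all $j\geq 0$. Setting $a:=2\nu(\delta)$, we deduce that
\begin{equation}
\label{eis}
\nu(\partial^{\alpha}h)\geq-a|\alpha|\quad\textrm{for all }h\in R\textrm{ and }\alpha\in\N^2.
\end{equation}
Choose $\tau\in I^3$ nonzero on $C$, set $b:=\nu(\tau)>0$, and fix an integer $M$ such that
\begin{equation}
\label{large}
m:=Mb>4a+b.
\end{equation}

Let $\Lambda:=\kappa[Y_1,Y_2][[t]]$. By (\ref{eis}) and the Leibniz rule, the formula
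$$\psi(h):=\sum_{\alpha\in\N^2}\frac{\gamma(\partial^{\alpha}h)}{\alpha!}\,t^{m|\alpha|}\,Y^{\alpha}$$
defines a ring morphism $\psi:R\to\Lambda$. Moreover, for all $h\in R$, there are $h_1$ and $h_2$ in $t^{m-a}\kappa[[t]]$ such that
\begin{equation}
\label{affine}
\psi(h)\equiv\gamma(h)+h_1Y_1+h_2Y_2\pmod{t^{2(m-a)}\Lambda}.
\end{equation}
In particular, $\psi(I)\subset t\Lambda$. As $m-a>b$, we also see that $\psi(\tau^M)\in t^m(\varepsilon+t\Lambda)$ for some $\varepsilon\in\kappa^*$. Finally, $\psi(v_i)=t^mY_i$.

\begin{Step}
Three real subvarieties close to the arc.
\end{Step}

Use Lemma \ref{bertini} to choose functions
$$u_1\equiv v_1+\tau^M,\quad u_2\equiv v_1+v_2-\tau^M,\quad u_3\equiv v_1-v_2-\tau^M\pmod{I^{m+1}}$$
that vanish at no point of $\Pi$. More precisely, writing $S_i:=(T\cap V(u_i))_{\red}$, we apply it to $T$ to choose $u_1$, to $T$ and $S_1$ to choose $u_2$, and to $S_1$ and $S_2$ to choose $u_3$. For $\{i,j,l\}=\{1,2,3\}$, the subvariety $\Gamma_l:=(T\cap V(u_i,u_j))_{\red}$ is then real, and contains $Z$ as a divisor. All the $u_i$ belong to $\rho+I^3$. By Step 2, one has $\psi(u_i)\in t^m(\ell_i+t\Lambda)$, where
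$$\ell_1:=Y_1+\varepsilon,\qquad\ell_2:=Y_1+Y_2-\varepsilon,\qquad\ell_3:=Y_1-Y_2-\varepsilon.$$
Evaluating at $Y=0$ shows that $\nu(u_i)=m$.

The lines $\{\ell_i=0\}$ form a triangle in $\kappa^2$, whose vertices $(\varepsilon,0)$, $(-\varepsilon,-2\varepsilon)$ and $(-\varepsilon,2\varepsilon)$ are not collinear. Elements of $\Lambda$ may be evaluated at points of $\kappa[[t]]^2$. By Hensel's lemma, the vertex $\{\ell_i=\ell_j=0\}$ lifts to a common zero $y_l\in\kappa[[t]]^2$ of $t^{-m}\psi(u_i)$ and $t^{-m}\psi(u_j)$. The kernel of the morphism $R\to\kappa[[t]]$ given by $h\mapsto\psi(h)(y_l)$ is a prime ideal containing $u_i$, $u_j$ and the ideal $I_T$ of $T$. It thus contains the ideal of $\Gamma_l$. This has two consequences.

First, $u_l$ does not vanish on $\Gamma_l$, since $\ell_l$ is nonzero at the opposite vertex.

Second, if $h\in R$ vanishes on $\Gamma:=\Gamma_1\cup\Gamma_2\cup\Gamma_3$, then the right side of (\ref{affine}) vanishes modulo $t^{2(m-a)}$ at $y_1$, $y_2$ and $y_3$. The $3\times 3$ matrix with rows $(1,y_l)$ is invertible over $\kappa[[t]]$, because the vertices are not collinear. We conclude that
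\begin{equation}
\label{key}
\nu(h)\geq 2(m-a)\quad\textrm{for all }h\in R\textrm{ that vanish on }\Gamma.
\end{equation}

\begin{Step}
Construction of $F$ and $J$.
\end{Step}

Set $J:=I_T+\langle u_1u_2,u_1u_3,u_2u_3\rangle$ and $\kb:=I_T+\langle u_1,u_2,u_3\rangle$. The elements of $J$ vanish on $\Gamma$, and $u_1u_2u_3\kb\subset J^2$. Since $u_3$ does not vanish on $\Gamma_3$, the variety $Z$ is an irreducible component of $V(\kb)$. Hence $cI^N\subset\kb$ for some $c\in R\setminus I$ and $N\geq 1$. Define
$$\Delta:=c\,\tau\, u_1u_2u_3\qquad\textrm{and}\qquad F:=u_1^2u_2^2+\Delta.$$
Then $\Delta\in I^9$ and $I^N\Delta\subset J^2$, and (i) follows. The element $u_1u_2$ satisfies (ii).

Let $f\in F+J^2=\Delta+J^2$. By (\ref{key}), one has $\nu\geq 4(m-a)$ on $J^2$. On the other hand, $\nu(\Delta)=3m+b<4(m-a)$ by (\ref{large}). So $\nu(f)<4(m-a)$. If $f$ were a sum of squares in $R_I$, we could write $d^2f=\sum_if_i^2$ in $R$ with $d\notin I$. As $f$ vanishes on the real subvarieties $\Gamma_l$, so would the $f_i$. Then (\ref{key}) would give $\nu(f)=\nu(d^2f)\geq 4(m-a)$. This contradiction proves (iii).
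\end{proof}

\subsection{Functions with a given bad locus}
\label{parmain}

\begin{thm}
\label{main}
Let $Z\subset X$ be a closed subset, each irreducible component of which has codimension $\geq 3$ in some real subvariety of $X$. There exists $f\in\cO(X)$ with $B(f)=Z$ that is a sum of squares in $\cO^{\mathrm h}_{X,x}$ for all $x\in X$.
\end{thm}

\begin{proof}
Let $Z_1,\dots,Z_s$ be the irreducible components of $Z$, with generic points $\zeta_1,\dots,\zeta_s$. Fix $i$, and let $F$ and $J$ be given by Proposition \ref{obs} applied to $Z_i$ and to $\Pi=\{\zeta_j\mid j\neq i\}$. Let $f_i\in F+J^2$ be given by Lemma \ref{glue}. Choose $g\in J$ vanishing at no point of $\Pi$. After adding $\lambda^2g^2$ to $f_i$ for a suitable integer $\lambda$, we may assume that $f_i$ vanishes at no point of $\Pi$. The function $f_i$ is a sum of squares in all the $\cO_{X,x}^{\mathrm h}$, and $\zeta_i\in B(f_i)\subset Z_i$.

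The product $f:=f_1\cdots f_s$ is a sum of squares in all the $\cO^{\mathrm h}_{X,x}$, and $B(f)\subset Z$. For $j\neq i$, the function $f_j$ is an invertible sum of squares in $\cO_{X,\zeta_i}$. It follows that $\zeta_i\in B(f)$ for all $i$. As $B(f)$ is closed, it is equal to $Z$.
\end{proof}

\section{Polynomials of low degree}
\label{sec3}

We show in \S\ref{parcorank} that the Hessian has corank $\geq 3$ at any bad point. This is used in \S\ref{parquartic} to treat quartics in four variables, and in \S\S\ref{parformal}--\ref{parnonreal} to compute the bad points of our examples. Here we view $B(f)$ as a subset of $\C^n$.

\subsection{Points of corank at most two}
\label{parcorank}

Part (ii) of the next proposition is a Zariski-local version of \cite[Lemma 2.2]{Benoist}, which concerns formal power series.

\begin{prop}
\label{corank}
Let $f\in\R[x_1,\dots,x_n]$ be positive semidefinite. A point $p\in\C^n$ is not a bad point of $f$ in each of these cases:
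\begin{enumerate}[(i)]
\item $p$ is not in the Zariski closure of the real zeros of $f$;
\item the Hessian of $f$ at $p$ has rank $\geq n-2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(A,\km)$ be the local ring of $\R[x_1,\dots,x_n]$ at $p$. In case (i), one has $\kj(f)=A$ by Theorem \ref{pss}, and Lemma \ref{modj} applies.

In case (ii), let $r$ be the rank of the Hessian at $p$. A symmetric matrix of rank $r$ has a nonzero principal minor of size $r$. We may therefore assume that the matrix $H:=(\partial_i\partial_jf)_{i,j\leq r}$ is invertible over $A$. Let $\nabla$ be the column vector with entries $\partial_1,\dots,\partial_r$, set $g:=\nabla f$, and let $\ka\subset A$ be the ideal generated by the entries of $g$.

By Theorem \ref{sch} (a), we may suppose that $\Xi:=\Sper(A/\langle f\rangle)$ is nonempty. A point of $\Xi$ is a minimum of $f$ over a real closed extension of $\R$, by Tarski's principle. At such a point, $g$ vanishes and the invertible matrix $H$ is positive definite. In particular $\ka\subset\km$, and the invertibility of $H$ shows that $A/\ka$ is regular of dimension $n-r\leq 2$. By Theorem \ref{sch} (c), there are $s_l\in A$ such that $e:=f-\sum_ls_l^2\in\ka$. Replacing $s_l$ with $s_l-{}^tg\,H^{-1}\nabla s_l$, we may assume that $\nabla s_l\equiv 0$ modulo $\ka$. Then $\nabla e\equiv 0$ modulo $\ka$.

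Write $e={}^tg\,c$ with $c\in A^r$. As $\nabla e\equiv Hc$ modulo $\ka$, the entries of $c$ lie in $\ka$. Hence $e={}^tg\,Qg$ for some symmetric matrix $Q$ over $A$. Differentiating twice the identity $f=\sum_ls_l^2+{}^tg\,Qg$ gives $H\equiv 2HQH$ modulo the ideal $\kb$ generated by $\ka$ and the $s_l$. The same identity shows that $\kb$ vanishes on $\Xi$, so that $\kb\subset\km$. It follows that $Q$ is invertible, and positive definite at all points of $\Xi$.

A nondegenerate quadratic form over a local ring can be diagonalized. The diagonal coefficients obtained from $Q$ are totally positive in $A/\langle f^2\rangle$, hence are sums of squares in this ring by Theorem \ref{sch} (a). So $f$ is a sum of squares in $A/\langle f^2\rangle$, and Theorem \ref{sch} (b) concludes.
\end{proof}

\subsection{Quartics in four variables}
\label{parquartic}

\begin{lem}
\label{rankone}
Let $f=w^2+f_3+f_4$ be a positive semidefinite real polynomial, where $w$, $f_3$ and $f_4$ are possibly zero forms of degrees $1$, $3$ and $4$. Then $f=(w+q)^2+h$, where $q$ is a quadratic form and $h$ is a positive semidefinite quartic form.
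\end{lem}

\begin{proof}
The homogenization $t^2w^2+tf_3+f_4$ is nonnegative. Letting $t$ vary shows that $f_3$ vanishes at the real zeros of $w$. If $w=0$, take $q=0$. Otherwise, write $f_3=2wq$. Taking $t=-q/w$ shows that $h:=f_4-q^2$ is nonnegative where $w\neq 0$, hence everywhere.
\end{proof}

\begin{thm}
\label{quartic}
Let $f\in\R[x_1,\dots,x_4]$ be positive semidefinite of degree $\leq 4$. If $f$ is a sum of squares in $\R[[x_1,\dots,x_4]]$, then the origin is not a bad point of $f$.
\end{thm}

\begin{proof}
Let $A$ be the local ring at the origin, and write $f=\sum_i\hat f_i^2$ in $\whA$. By Proposition \ref{corank}, we may assume that $f(0)=0$ and that the Hessian of $f$ at $0$ has rank $\leq 1$. Write $f=(w+q)^2+h$ as in Lemma \ref{rankone}. We may assume that $h$ is not a sum of squares of polynomials. By a theorem of Choi, Lam and Reznick \cite[Theorem 5.1]{CLR}, such a quartic form has finitely many zeros in $\P^3(\R)$.

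The Hessian of $h$ has rank $\geq 2$ at each real zero $\xi\neq 0$ of $h$. Indeed, choose linear coordinates with $\xi=(0,0,0,1)$. If the rank were $\leq 1$, Lemma \ref{rankone} would express $h(x_1,x_2,x_3,1)$ as the sum of a square and of a positive semidefinite ternary quartic form, and $h$ would be a sum of squares by Hilbert's theorem \cite{Hilbert}.

Consequently, the Hessian of $f$ has rank $\geq 2$ at each real zero $\xi\neq 0$ of $f$, and the real zero set of $f$ is the union of a finite set and of finitely many lines $L_j$ through the origin. Let $\kp_j\subset A$ be the ideal of $L_j$. By Theorem \ref{pss}, a nonmaximal prime ideal of $\whA$ that contains $\kj(f)$ is one of the $\kp_j\whA$. Fix $j$, and let $A'$ be the localization of $\whA$ at $\kp_j\whA$. In view of Proposition \ref{test}, it suffices to show that $\hat f_i\in\kj(f)A'$.

Choose coordinates in which $L_j$ is the $x_4$-axis, and a real point $\xi\neq 0$ of $L_j$. By Proposition \ref{corank} (ii), $\xi$ is not a bad point. We may thus write $f=\sum_lg_l^2$ in $A_{\kp_j}$, and the $g_l$ belong to $\kj(f)A_{\kp_j}$. It now suffices to prove that the ideal $\kb\subset A'$ generated by the terms $b_i$ of a representation $f=\sum_ib_i^2$ in $A'$ depends only on $f$.

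Since $df$ vanishes along $L_j$, the last row and column of the Hessian of $f$ at $\xi$ are zero. As this Hessian is positive semidefinite of rank $\geq 2$, we may permute $x_1,x_2,x_3$ so that its upper left $2\times 2$ minor is nonzero. Then $\partial_1f$ and $\partial_2f$ are part of a regular system of parameters of $A'$, and $A'':=A'/\langle\partial_1f,\partial_2f\rangle$ is a discrete valuation ring with residue field $\R((x_4))$. Differentiating $f=\sum_ib_i^2$ shows that $\kb$ contains $\partial_1f$ and $\partial_2f$. As $\R((x_4))$ is formally real, one has $(\kb A'')^2=fA''$. These two facts determine $\kb$.
\end{proof}

\subsection{Real bad points that power series do not detect}
\label{parformal}

In the next two proofs, we use the following remark. If $f\in\R[x_1,\dots,x_n]$ is positive semidefinite and $x_1$ vanishes on $B(f)$, then
\begin{equation}
\label{raise}
B(f+x_{n+1}^2)=B(f)\times\{0\}\qquad\textrm{and}\qquad B((1+x_1)^2f)=B(f).
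\end{equation}
The first equality follows from Proposition \ref{corank} (i) and from restriction to $\{x_{n+1}=0\}$. The second holds because $1+x_1$ is a unit at the bad points of $f$.

\begin{thm}
\label{formalex}
Let $d$ be even. Assume that $n\geq 3$ and $d\geq 6$, or that $n\geq 5$ and $d\geq 4$. There is a positive semidefinite $f\in\R[x_1,\dots,x_n]$ of degree $d$ that is a sum of squares in $\R[[x_1,\dots,x_n]]$ and satisfies $B(f)=\{0\}$.
\end{thm}

\begin{proof}
By (\ref{raise}), it suffices to treat $(n,d)=(3,6)$ and $(5,4)$. In $\R[x,y,z,u,v]$, set
$$g:=x^2+y^2+z^2-x^3,\qquad\alpha:=u-x^2,\qquad\beta:=v-yz,$$
and $G:=g+(1-x)\alpha=u(1-x)+y^2+z^2$. Consider the sextic and the quartic
$$f:=g^2+(x^2-1)y^2z^2\qquad\textrm{and}\qquad F:=4\alpha^2+4\beta^2+G^2+(x^2-1)v^2.$$
Since $f=F(x,y,z,x^2,yz)$, it is enough to show that $F$ is positive semidefinite and a sum of squares of power series, that $B(F)\subset\{0\}$, and that $0\in B(f)$.

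One has $g\pm 2yz=x^2(1-x)+(y\pm z)^2$, and
\begin{equation}
\label{identity}
\begin{split}
F={}&(3-x)(1+x)\alpha^2+2\beta^2+x^2v^2+(\beta-yz)^2\\
&+\tfrac12\big(G+(1-x)\alpha\big)^2+\tfrac12(g-2yz)(g+2yz).
\end{split}
\end{equation}
As $1-x$, $1+x$ and $3-x$ are squares in $\R[[x]]$, we see that $F$ is a sum of squares of power series. All the terms of (\ref{identity}) are nonnegative when $|x|\leq 1$, and all the terms in the definition of $F$ are nonnegative when $|x|>1$. So $F$ is positive semidefinite. Equating these terms to zero shows that the real zeros of $F$ lie on the curve $\Gamma:=\{\alpha=\beta=g=yz=0\}$.

At a complex point $p\neq 0$ of $\Gamma$, the Hessian of $F$ is twice the quadratic form
$$4(d\alpha)^2+4(d\beta)^2+\big(dg+(1-x)d\alpha\big)^2+(x^2-1)\big(d\beta+d(yz)\big)^2.$$
If $(y,z)\neq(0,0)$ at $p$, exactly one of $y$ and $z$ vanishes, and $d\alpha$, $d\beta$, $dg$ and $d(yz)$ are independent. Otherwise $x=1$, so the last term is zero, and $d\alpha$, $d\beta$ and $dg$ are independent. In both cases the rank is $\geq 3$. Proposition \ref{corank} shows that $B(F)\subset\{0\}$.

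Finally, suppose that $h^2f=\sum_if_i^2$ in $\R[x,y,z]$, with $h(0)=1$. Set $\rho:=x^2+y^2+z^2$. The $f_i$ have order $\geq 2$ at the origin, and their quadratic parts $q_i$ satisfy
$$\rho^2-y^2z^2=\sum_iq_i^2.$$
The polynomial $f_i(x,0,z)$ vanishes at the infinitely many real zeros of the irreducible cubic $x^2+z^2-x^3$, so it is divisible by this cubic. Hence $q_i(x,0,z)$ is a multiple of $x^2+z^2$. Likewise, $q_i(x,y,0)$ is a multiple of $x^2+y^2$. It follows that $q_i=a_i\rho+b_iyz$ with $a_i,b_i\in\R$. Evaluating at $(\sqrt{-2},1,1)$ gives $-1=\sum_ib_i^2$, a contradiction.
\end{proof}

The pairs $(n,d)$ not covered by Theorem \ref{formalex} are $(4,4)$, to which Theorem \ref{quartic} applies, and those for which there are no bad points at all. The latter are the pairs with $d\leq 2$, those with $n\leq 2$ (Theorem \ref{sch} (c)), and $(3,4)$ \cite[Theorem 0.1]{Benoist}. Theorem \ref{th3} follows.

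\subsection{Nonreal bad points}
\label{parnonreal}

By the list just given, the condition in Theorem \ref{th4} is necessary. It is also sufficient.

\begin{thm}
\label{nonrealex}
Let $n\geq 3$ and let $d\geq 4$ be even, with $(n,d)\neq(3,4)$. There is a positive semidefinite $f\in\R[x_1,\dots,x_n]$ of degree $d$ such that $B(f)$ consists of two conjugate nonreal points.
\end{thm}

\begin{proof}
By (\ref{raise}), it suffices to treat $(n,d)=(3,6)$ and $(4,4)$. We use the equation $S:=x^2y^2+y^2w^2+w^2x^2+xyw$ of Steiner's Roman surface. Set $\mu:=x+y+w-z^2-2$, and consider the quartic and the sextic
$$F:=\mu^2+S\in\R[x,y,z,w]\qquad\textrm{and}\qquad f:=F(x,y,z,z^2+2-x-y).$$

At a real point, let $m:=\max(|x|,|y|,|w|)$. Then $x^2y^2+y^2w^2+w^2x^2\geq 2m|xyw|$. If $m>1/2$, it follows that $S\geq 0$, with equality only if two of $x$, $y$ and $w$ vanish. If $m\leq 1/2$, then $|\mu|\geq 1/2$ and $F\geq 1/4-1/8>0$. So $F$ and $f$ are positive semidefinite, and the real zeros of $F$ lie on the curve where $\mu$ and two of $x$, $y$ and $w$ vanish.

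Consider a complex point of this curve with, say, $x=x_0\neq 0$. In the coordinates $(\mu,y,w,z)$, the quadratic part of $F$ at this point is $\mu^2+x_0^2(y^2+w^2)+x_0yw$, which has rank $\geq 2$. By Proposition \ref{corank}, we get $B(F)\subset\{(0,0,\pm\sqrt{-2},0)\}$, and hence $B(f)\subset\{(0,0,\pm\sqrt{-2})\}$.

To see that both inclusions are equalities, it remains to check that each point $p=(0,0,\pm\sqrt{-2})$ is bad for $f$. The functions $x$, $y$ and $w:=z^2+2-x-y$ are local coordinates on $\C^3$ at $p$, in which $f=S$ has order $3$. The three coordinate axes are the germs of a line and of two parabolas, whose real points are Zariski-dense and on which $f$ vanishes. If $h^2f=\sum_if_i^2$ in $\R[x,y,z]$, the $f_i$ must vanish on these axes, so they have order $\geq 2$ at $p$. Then $h^2f$ has order $\geq 4$, which forces $h(p)=0$.
\end{proof}

\section{Bad points on normal varieties}
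\label{sec4}

We finally prove Theorem \ref{th5}. Let $X=\Spec(R)$ be a normal integral affine variety over $k$ with formally real function field. The first assertion rests on the classical remark that the square of an equation of a real hypersurface can be cancelled from a sum of squares.

\begin{thm}
\label{hide}
Let $f\in R$ be positive semidefinite. There exists $h\in R$ such that $B(h^2f)=B(f)$ and $h^2f$ is a sum of squares in $\cO^{\mathrm h}_{X,x}$ for all $x\in X$.
\end{thm}

\begin{proof}
We may assume that $B(f)\neq\varnothing$. It has codimension $\geq 2$ by Theorem \ref{sch} (c). Choose finitely many $d_i\in R$ with $d_i^2f\succeq 0$ such that the ideal $\kd$ that they generate has zero set $B(f)$. Let $\ka:=\sum_id_i^4\kd$. By Lemma \ref{bertini}, there is $h\in\sum_id_i^2+\ka$ such that $V(h)$ is irreducible and generically reduced with formally real function field. As $R$ is normal, $V(h)$ has no embedded point, so it is a real subvariety.

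Let $x\in B(f)$. If $h^2f=\sum_if_i^2$ in $\cO_{X,x}$, the $f_i$ vanish on $V(h)$, hence are divisible by $h$, and $f$ is a sum of squares in $\cO_{X,x}$. This is impossible, so $B(h^2f)=B(f)$. On the other hand, $h^2=\sum_i(1+e_i)d_i^4+2\sum_{i<j}d_i^2d_j^2$ for some $e_i\in\kd$. As the $1+e_i$ are squares in $\cO_{X,x}^{\mathrm h}$, the function $h^2f$ is a sum of squares in this ring.
\end{proof}

\begin{thm}
\label{factorial}
Let $(A,\km)$ be a local ring of $X$ whose residue field is not formally real. Every positive semidefinite element of $A$ is a sum of squares if and only if $A$ is factorial of dimension $\leq 2$.
\end{thm}

\begin{proof}
By Theorems \ref{sch} (c) and \ref{main}, we may assume that $\dim(A)=2$.

Suppose that $A$ is factorial, and write a nonzero positive semidefinite element as $h^2f$ with $f$ squarefree. Then $f$ is positive for all the orderings of $\Frac(A)$. If $\kp$ is a prime of height $1$, then $f$ is a sum of squares in $A_{\kp}$, by Lemma \ref{dense} and Theorem \ref{sch} (c). When the residue field of $\kp$ is formally real, the valuation of $f$ at $\kp$ is thus even, hence zero. So $f$ is totally positive, and Theorem \ref{sch} (a) applies.

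Suppose now that $A$ has a nonprincipal prime ideal $\kq$ of height $1$. We claim that its symbolic powers satisfy $(\kq^{(e)})^2\neq\kq^{(2e)}$ for some $e\geq 1$. If not, then $\kq^e=\kq^{(e)}$, and hence $A/\kq^e$ has depth $1$, whenever $e$ is a power of $2$. By Brodmann's theorem \cite{Brodmann}, the depth of $A/\kq^e$ is constant for $e\gg0$, and the analytic spread of $\kq$ is at most $\dim(A)$ minus this constant. It is therefore $\leq 1$. As the residue field is infinite, $\kq$ is integral over a principal subideal. Since $A$ is normal, $\kq$ is principal. This contradiction proves the claim.

Let $D$ be an effective Weil divisor on $X$ whose ideal in $A$ is $\kq^{(e)}$. Let $D'$ be an effective divisor such that $D+D'$ is principal, and let $\ka\subset R$ be its ideal. Choose $u_0\in\ka$ that generates $\ka$ at the generic points of $D'$. Lemma \ref{bertini} yields $u\in u_0+\ka^2$ whose divisor is $D'+P$, with $P$ a real subvariety. As $P$ is linearly equivalent to $D$, its ideal $\kp$ in $A$ is a prime ideal with $\kp^2\neq\kp^{(2)}$. Choose $\Delta\in\kp^{(2)}\setminus\kp^2$.

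Let $\rho$ be the sum of the squares of a finite set of generators of $\km$. As $\kp^{(2)}/\kp^2$ is supported at $\km$, one has $\rho^N\Delta\in\kp^2$ for some $N$. The hypothesis on the residue field implies that $\rho$ is totally positive. By Theorem \ref{pss}, some multiple $s$ of $\rho^N$ satisfies $s\succeq 1$. By (\ref{dom}), there is $G\in\kp^2$ with $G\succeq 0$ and $s\Delta+G\succeq 0$. Then $s(\Delta+G)\succeq 0$, so $\Delta+G$ is positive semidefinite. It belongs to $\kp\setminus\kp^2$. Since $P$ is real, any sum of squares that lies in $\kp$ lies in $\kp^2$, and so $\Delta+G$ is not a sum of squares.
\end{proof}

\end{document}
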